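# Mixed $A_p$–$A_\infty$ bounds for sparse operators by summation by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the sharp two-weight $A_p$–$A_\infty$ estimate of Gonçalves and Lorist for sparse operators on filtered measure spaces. It uses one telescoping lemma, summation by parts, and the inequalities of Hölder and Doob. It needs no testing theorem and constructs no stopping times. The same lemma gives their weak-type estimates and their theorem on sparse forms of finite complexity.

## 1. Introduction

### The theorem

Let $(X,\mathcal F,(\mathcal F_t)_{t\in\mathbb R},\mu)$ be a filtered measure space, with $\mu$ $\sigma$-finite on each $\mathcal F_t$. A *weight* is a measurable $w:X\to(0,\infty)$ such that $w\,d\mu$ is also $\sigma$-finite on each $\mathcal F_t$. We write $L^p_w=L^p(w\,d\mu)$. All integrals are with respect to $\mu$.

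Let $\tau_0\le\tau_1\le\cdots$ be stopping times, and put
$$
\mathbb E_j=\mathbb E[\,\cdot\mid\mathcal F_{\tau_j}],\qquad w_j=\mathbb E_jw,\qquad \chi_j=\mathbf 1_{\{\tau_j<\infty\}}.
$$
For a weight, $0<w_j<\infty$ almost everywhere. We assume that the sequence is *$\eta$-sparse* for some $0<\eta<1$, that is,
$$
\mathbb E_j\chi_{j+1}\le(1-\eta)\chi_j. \tag{1}
$$
For $r>0$, the sparse operator is
$$
\mathcal A^rf=\Big(\sum_{j\ge0}\chi_j(\mathbb E_j|f|)^r\Big)^{1/r}.
$$
The weight characteristics are suprema over stopping times:
$$
[\omega,\sigma]_{A_p}=\sup_\tau\big\|\mathbf 1_{\{\tau<\infty\}}\mathbb E[\omega|\mathcal F_\tau]\,\mathbb E[\sigma|\mathcal F_\tau]^{p-1}\big\|_\infty,
\qquad
[w]_{A_\infty}=\sup_\tau\Big\|\mathbf 1_{\{\tau<\infty\}}\frac{\mathbb E[M_\tau w|\mathcal F_\tau]}{\mathbb E[w|\mathcal F_\tau]}\Big\|_\infty .
$$
Here $M_\tau w=\operatorname{ess\,sup}_{\rho\ge\tau}\mathbf 1_{\{\rho<\infty\}}\mathbb E[w|\mathcal F_\rho]$, so $[w]_{A_\infty}\ge1$.

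**Theorem 1** ([GL, Theorem A]). *For $1<p<\infty$, $r>0$ and weights $\sigma,\omega$,*
$$
\|\mathcal A^r(\cdot\,\sigma)\|_{L^p_\sigma\to L^p_\omega}\lesssim_{p,r,\eta}[\omega,\sigma]_{A_p}^{1/p}\Big([\sigma]_{A_\infty}^{1/p}+[\omega]_{A_\infty}^{(1/r-1/p)_+}\Big).
$$

### Previous results and proofs

Mixed bounds of this kind go back to Hytönen–Pérez [HP] and Hytönen–Lacey [HLa]. The dyadic case of Theorem 1 is due to Lacey–Li [LL] and Hytönen–Li [HLi]. Zorin-Kranich [ZK] treated abstract dyadic grids. The general statement is due to Gonçalves and Lorist [GL].

In the main range $r<p$, the proofs in [HLi] and [GL] have three stages.

1. The operator is linearized.
2. A two-weight testing theorem is applied. That theorem is proved with principal cubes or principal stopping times; see [LSU], [T], [H] and [GL, §3].
3. The testing constants are estimated by packing estimates and the Cascante–Ortega–Verbitsky inequality [COV], or its martingale version [TT].

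Recent work on related bounds [Zha], [Zho] also goes through testing. The familiar short arguments give less. Those of [CMP] and [M] give the one-weight bound $[w]_{A_p}^{\max(1,1/(p-1))}$ for $r=1$. Hölder's inequality with two Carleson embeddings gives the product of the two $A_\infty$ factors instead of their sum.

### What is new

The contribution is the proof, which removes all three stages. To my knowledge it is new even for dyadic cubes and Lebesgue measure.

In the dual form of the inequality, we replace the weighted averages of the two functions by their running maxima $F_j,G_j$ and sum by parts. The product rule
$$
\Delta(FG)_j\le F_j\,\Delta G_j+G_j\,\Delta F_j
$$
produces two terms. Each contains an increment, and increments can be summed at no cost. Each term therefore pays for only one $A_\infty$ characteristic.

Section 2 is the entire proof of Theorem 1. Sections 3 and 4 prove the other two mixed estimates of [GL], Theorems B and F, at full strength by the same method. The testing theorem [GL, Theorem E] is not needed, and we do not reprove it.

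Several ingredients are borrowed ideas, although each is proved here. Summation by parts against an increasing process is classical in martingale theory [Ga]. Lemma 2 is a Bellman function argument in the spirit of [NTV]. The use of products $\sigma_j^\beta\omega_j^\gamma$ with $\beta+\gamma<1$ comes from [H], [HLi] and [GL, Lemma 5.4]. Estimate (4) is the standard Carleson embedding for $A_\infty$ weights.

Apart from Hölder's inequality, in ordinary and conditional form, and $L^p$ duality, we quote only Doob's inequality [HNVW, §3.2]. For a weight $w$, $1<q<\infty$ and $f\ge0$, it states that
$$
\Big\|\sup_j\frac{\mathbb E_j(fw)}{w_j}\Big\|_{L^q_w}\le q'\|f\|_{L^q_w}. \tag{2}
$$

## 2. Proof of Theorem 1

"Adapted" refers to the filtration $(\mathcal F_{\tau_j})_{j\ge0}$.

### Summation by parts

Let $0\le Z_0\le Z_1\le\cdots$ be finite and adapted. Put $Z_{-1}=0$, $\Delta Z_j=Z_j-Z_{j-1}$ and $Z_\infty=\sup_jZ_j$. Since $Z_k=\sum_{j\le k}\Delta Z_j$, for measurable $u_k\ge0$ we have
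$$
\sum_k\int Z_ku_k=\sum_j\int\Delta Z_j\;\mathbb E_j\sum_{k\ge j}u_k. \tag{3}
$$

Let $w$ be a weight and put $C_w=\eta^{-1}[w]_{A_\infty}$. By (1), $\eta\chi_k\le\mathbb E_k(\chi_k-\chi_{k+1})$. The functions $\chi_k-\chi_{k+1}$ are indicators of disjoint sets, so
$$
\mathbb E_j\sum_{k\ge j}\chi_kw\le\eta^{-1}\mathbb E_j\sum_{k\ge j}(\chi_k-\chi_{k+1})w_k\le\eta^{-1}\chi_j\mathbb E_jM_{\tau_j}w\le C_ww_j.
$$
Thus (3) gives
$$
\sum_j\int\chi_jZ_jw\le C_w\int Z_\infty w. \tag{4}
$$

### A telescoping lemma

**Lemma 2.** *Let $m_j,n_j\ge0$ be finite and adapted, and let $0<\theta<1$. Suppose that $\mathbb E_jm_{j+1}\le m_j$ and $\mathbb E_jn_{j+1}\le(1-\theta)n_j$ for all $j$. Then*
$$
\mathbb E_j\sum_{k\ge j}\min\Big(n_k,\frac{m_k^2}{n_k}\Big)\le\frac4\theta\,m_j,
$$
*where the minimum is $0$ if $n_k=0$.*

*Proof.* Let
$$
B_k=\min_{0\le t\le1}\big[(1-t)^2m_k+t^2n_k\big],
$$
so that $0\le B_k\le m_k$. The minimum is attained at $t_k=m_k/(m_k+n_k)$, with $0/0=0$. Using $t_k$ as a competitor in the definition of $B_{k+1}$ gives
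$$
\mathbb E_kB_{k+1}\le(1-t_k)^2m_k+(1-\theta)t_k^2n_k=B_k-\theta t_k^2n_k.
$$
Telescoping gives $\theta\,\mathbb E_j\sum_{k\ge j}t_k^2n_k\le B_j\le m_j$. Finally, $t_k\ge\frac12\min(1,m_k/n_k)$ where $n_k>0$. ∎

Given $0<\alpha<1$, let $\varepsilon=\min(\alpha,1-\alpha)$ and
$$
a_j=\sigma_j^{p-1}\omega_j,\qquad m_j=\chi_j\sigma_j^\alpha\omega_j^{1-\alpha},\qquad n_j=m_ja_j^{-\varepsilon/p}=\chi_j^{\varepsilon}\,\sigma_j^{\alpha-\varepsilon/p'}\omega_j^{1-\alpha-\varepsilon/p}.
$$
The three exponents in $n_j$ are positive and add up to $1$. The conditional Hölder inequality and (1) therefore give
$$
\mathbb E_jm_{j+1}\le m_j,\qquad \mathbb E_jn_{j+1}\le(1-\eta)^\varepsilon n_j\le(1-\varepsilon\eta)n_j.
$$
By Lemma 2, for arbitrary weights $\sigma,\omega$,
$$
\mathbb E_j\sum_{k\ge j}m_k\min(a_k,a_k^{-1})^{\varepsilon/p}\le\frac4{\varepsilon\eta}\,m_j. \tag{5}
$$

### The estimate

We may assume that the right side in Theorem 1 is finite. Multiplying $\omega$ by a constant, we may assume $[\omega,\sigma]_{A_p}=1$. Then $a_j\le1$ wherever $\chi_j=1$. Let $f\ge0$ with $\|f\|_{L^p_\sigma}=1$, and put
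$$
F_j=\max_{i\le j}\Big(\frac{\mathbb E_i(f\sigma)}{\sigma_i}\Big)^r.
$$

**The case $r\ge p$.** Since $\mathcal A^r\le\mathcal A^p$, we may take $r=p$. By (4) and (2),
$$
\int\big(\mathcal A^p(f\sigma)\big)^p\omega\le\sum_j\int\chi_jF_j\sigma_j^p\omega_j\le\sum_j\int\chi_jF_j\sigma\le(p')^pC_\sigma .
$$

**The case $r<p$.** Let $s=p/r$ and $\alpha=1/s$. Take $g\ge0$ with $\|g\|_{L^{s'}_\omega}=1$, and put
$$
G_j=\max_{i\le j}\frac{\mathbb E_i(g\omega)}{\omega_i}.
$$
By (2), $\|F_\infty\|_{L^s_\sigma}\le(p')^r$ and $\|G_\infty\|_{L^{s'}_\omega}\le s$.

We have $\chi_k\sigma_k^r\omega_k=m_ka_k^\alpha$. This is at most the $k$th summand in (5), because $\alpha\ge\varepsilon/p$ and $a_k\le1$ where $m_k\ne0$. So (3), (5) and the product rule give
$$
\int\big(\mathcal A^r(f\sigma)\big)^rg\omega
\le\sum_k\int F_kG_k\,\chi_k\sigma_k^r\omega_k
\le\frac4{\varepsilon\eta}\sum_j\int(F_j\Delta G_j+G_j\Delta F_j)\,m_j.
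$$
Recall that $m_j=\chi_j\sigma_j^{1/s}\omega_j^{1/s'}$. By Hölder's inequality, (4), and $\sum_j(\Delta G_j)^{s'}\le G_\infty^{s'}$,
$$
\sum_j\int F_j\Delta G_j\,m_j
\le\Big(\sum_j\int\chi_jF_j^s\sigma\Big)^{1/s}\Big(\sum_j\int(\Delta G_j)^{s'}\omega\Big)^{1/s'}
\le C_\sigma^{1/s}\|F_\infty\|_{L^s_\sigma}\|G_\infty\|_{L^{s'}_\omega}.
$$
Exchanging $(F,\sigma,s)$ and $(G,\omega,s')$ bounds the other term in the same way, with $C_\omega^{1/s'}$ in place of $C_\sigma^{1/s}$. Taking the supremum over $g$, we obtain
$$
\|\mathcal A^r(f\sigma)\|_{L^p_\omega}^r\le\frac{4s(p')^r}{\varepsilon\eta}\Big(C_\sigma^{r/p}+C_\omega^{1-r/p}\Big).
$$
Taking $r$th roots proves Theorem 1. ∎

## 3. The weak-type estimates

Let $[\omega,v]_{A_1}=\sup_\tau\|\mathbf 1_{\{\tau<\infty\}}\mathbb E[\omega|\mathcal F_\tau]/v\|_\infty$.

**Theorem 3** ([GL, Theorem B]). *Let $1\le p<\infty$ and $r>0$, and let $\sigma,\omega,v$ be weights. Put*

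- *$h=|f|\sigma$ and $N=[\omega,\sigma]_{A_p}\|f\|_{L^p_\sigma}^p$ if $p>1$;*
- *$h=|f|$ and $N=[\omega,v]_{A_1}\|f\|_{L^1_v}$ if $p=1$.*

*Then*
$$
\|\mathcal A^rh\|_{L^{p,\infty}_\omega}^p\lesssim_{p,r,\eta}N\cdot
\begin{cases}
[\omega]_{A_\infty}^{p/r-1},&r<p,\\
\log(e+[\omega]_{A_\infty}),&r=p,\\
1,&r>p.
\end{cases}
$$

As in [DLR] and [GL, §6], we split the averages at a threshold depending on $[\omega]_{A_\infty}$. Estimate (6) below replaces the maximal and layer lemmas of [GL], and (4) replaces their counting lemma.

*Proof.* Assume $N<\infty$. Put $c_j=\chi_j\mathbb E_jh$ and $Z_j=\max_{i\le j}\chi_ic_i^{p-1}\omega_i$, where $c_i^0=1$.

If $p=1$, then $Z_\infty\le[\omega,v]_{A_1}v$. If $p>1$, then
$$
Z_\infty\le[\omega,\sigma]_{A_p}\sup_j\big(\mathbb E_j(|f|\sigma)/\sigma_j\big)^{p-1}.
$$
In both cases $\int hZ_\infty\lesssim N$, using Hölder's inequality and (2) when $p>1$. Each $c_j$ is finite, since $\int c_j^p\omega\le\int hZ_\infty$.

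For $\lambda>0$, let $\phi_\lambda(c)=c^{p-1}\min(\lambda,c^2/\lambda)$. Apply (3), and then Lemma 2 with $m_j=c_j$, $n_j=\lambda\chi_j$ and $\theta=\eta$. This gives, uniformly in $\lambda$,
$$
\sum_k\int\phi_\lambda(c_k)\,\omega\le\sum_k\int Z_k\min\Big(\lambda,\frac{c_k^2}\lambda\Big)\le\frac4\eta\sum_j\int c_j\,\Delta Z_j\le\frac4\eta\int hZ_\infty\lesssim N. \tag{6}
$$

By homogeneity it suffices to bound the $\omega$-measure of $\{\sum_jc_j^r>2\}$. For any $0\le\delta\le1$, this set lies in $\{Y\ge1\}\cup\{V\ge1\}$, where
$$
Y=\sum_j\min(c_j,1)^r\mathbf 1_{\{c_j>\delta\}},\qquad V=\sum_jb_j,\qquad b_j=c_j^r\mathbf 1_{\{c_j\le\delta\}}.
$$

Given $c>\delta$, let $\lambda$ be the smallest of $1,\frac12,\frac14,\dots$ with $\lambda\ge\min(c,1)$. Then $\lambda\ge\delta$ and $c>\lambda/2$, so
$$
\min(c,1)^r\le\lambda^r\le2^{p+1}\lambda^{r-p}\phi_\lambda(c).
$$
Summing (6) over these $\lambda$ gives
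$$
\omega(\{Y\ge1\})\le\int Y\omega\lesssim N\sum_{i\ge0:\ 2^{-i}\ge\delta}2^{i(p-r)}. \tag{7}
$$
If $r>p$, take $\delta=0$. Then $V=0$ and we are done.

If $r\le p$, we may assume $[\omega]_{A_\infty}<\infty$ and take $\delta=[\omega]_{A_\infty}^{-1/r}$. Then (7) has the required size. To bound $V$, let $q=(p+1)/r>1$, so that $b_j^q\le\delta\phi_\delta(c_j)$. Take $g\ge0$ with $\|g\|_{L^{q'}_\omega}=1$, and define $G_j$ as in Section 2. By (6), (4) and (2),
$$
\int Vg\omega\le\sum_j\int b_jG_j\omega\le\Big(\sum_j\int b_j^q\omega\Big)^{1/q}\Big(\sum_j\int\chi_jG_j^{q'}\omega\Big)^{1/q'}\lesssim(\delta N)^{1/q}[\omega]_{A_\infty}^{1/q'}.
$$
Hence
$$
\omega(\{V\ge1\})\le\int V^q\omega\lesssim\delta N[\omega]_{A_\infty}^{q-1}=N[\omega]_{A_\infty}^{p/r-1}.\qquad∎
$$

## 4. Sparse forms of finite complexity

Now let $\mu$ be a locally finite Borel measure on $\mathbb R^d$ and let $\mathscr D$ be a dyadic lattice. Weights are locally integrable and positive almost everywhere. Cubes of measure zero are omitted. We write $\langle f\rangle_U$ and $\langle f\rangle_U^w$ for the averages over $U$ with respect to $\mu$ and $w\,d\mu$. With $M_{\mathscr D}$ the dyadic maximal operator of $\mu$, put
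$$
[w]_{A_\infty}=\sup_{R\in\mathscr D}\frac1{w(R)}\int_RM_{\mathscr D}(w\mathbf 1_R).
$$

A family $\mathcal S\subseteq\mathscr D$ is *$\eta$-sparse* if there are disjoint sets $E_Q\subseteq Q$, $Q\in\mathcal S$, with $\mu(E_Q)\ge\eta\mu(Q)$. Let $R^{(i)}$ be the $i$th ancestor of $R$, and let $\operatorname{dist}(Q,P)=\min\{i+k:Q^{(i)}=P^{(k)}\}$.

**Theorem 4** ([GL, Theorem F]). *Let $1<p<\infty$, let $\mathcal S$ be $\eta$-sparse, and let $\Gamma$ be a set of pairs of cubes at distance at most $\kappa$. For weights $\sigma,\omega$, put*
$$
\rho_{Q,P}=\max(\mu(Q),\mu(P)),\qquad K=\sup_{(Q,P)\in\Gamma}\frac{\sigma(Q)^{p-1}\omega(P)}{\rho_{Q,P}^p}.
$$
*Then*
$$
\sum_{(Q,P)\in\Gamma\cap\mathcal S^2}\langle|f|\sigma\rangle_Q\langle|g|\omega\rangle_P\min(\mu(Q),\mu(P))
\lesssim_{p,d,\kappa,\eta}K^{1/p}\Big([\sigma]_{A_\infty}^{1/p}+[\omega]_{A_\infty}^{1/p'}\Big)\|f\|_{L^p_\sigma}\|g\|_{L^{p'}_\omega}.
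$$

The constant $K$ equals the characteristic $[\omega,\sigma]_{\mathcal A_{p,\Gamma}(\mu)}$ of [GL].

*Proof.* By monotone convergence and scaling, we may assume that $\mathcal S$ is finite, $\Gamma\subseteq\mathcal S^2$, $K=1$, and $f,g\ge0$ have norm one. The left side is
$$
\sum_\Gamma\langle f\rangle_Q^\sigma\langle g\rangle_P^\omega\,u_{Q,P},\qquad u_{Q,P}=\frac{\sigma(Q)\omega(P)}{\rho_{Q,P}}.
$$
Since $K=1$,
$$
u_{Q,P}\le\sigma(Q)^{1/p}\omega(P)^{1/p'}. \tag{8}
$$
For a pair $(Q,P)$, let $H$ be the smallest dyadic cube containing both cubes, and let $U=Q\cup P$.

**Step 1: the tail estimate.** We claim that for every cube $R$,
$$
\sum_{(Q,P)\in\Gamma:\ H\subseteq R}u_{Q,P}\lesssim\sigma(R)^{1/p}\omega(R)^{1/p'}. \tag{9}
$$

For $\alpha=1/p$, the summand in (5) is $\chi_k\psi(\sigma_k,\omega_k)$, where
$$
\psi(x,y)=\min\big(x^{1/p+\varepsilon/p'}y^{1/p'+\varepsilon/p},\ x^{1/p-\varepsilon/p'}y^{1/p'-\varepsilon/p}\big).
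$$
This function increases in each variable and satisfies $\psi(2x,2y)\le4\psi(x,y)$. Also $xy\le\psi(x,y)$ when $x^{p-1}y\le1$. Take $x=\sigma(Q)/\rho_{Q,P}$ and $y=\omega(P)/\rho_{Q,P}$. Since $\rho_{Q,P}\le\mu(U)\le2\rho_{Q,P}$, we get
$$
u_{Q,P}=\rho_{Q,P}\,xy\le4\mu(U)\,\psi(\langle\sigma\rangle_U,\langle\omega\rangle_U). \tag{10}
$$
To apply (5), we arrange the sets $U$ into boundedly many sparse sequences, using the usual separation of scales (cf. [GL, §8]).

Sort the pairs in (9) by the relative sizes and positions of $Q$ and $P$ inside $H$, and by the generation of $H$ modulo $\kappa+1$. There are $O_{d,\kappa}(1)$ classes; fix one. Within it, each of $Q$, $P$, $H$ determines the pair.

Suppose that the sets $U,U'$ of two distinct pairs meet. Then, say, $H'\subsetneq H$. The cube $H'$ is smaller than both $Q$ and $P$ and meets one of them, so $U'\subseteq H'\subsetneq U$. Thus the sets $U$ are distinct, and any two are nested or disjoint. By sparseness,
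$$
\sum_{U'\subseteq U}\mu(U')\le\sum_{U'\subseteq U}\big(\mu(Q')+\mu(P')\big)\le2\eta^{-1}\mu(U).
$$

Call the number of sets in the class that strictly contain $U$ its *depth*. Let $D_i$ be the union of the sets of depth $i$, and let $\ell=\lceil4/\eta\rceil$. The sets $D_i$ decrease, so the last display gives $\mu(U\cap D_{i+\ell})\le\frac12\mu(U)$ for $U$ of depth $i$.

Fix $0\le i<\ell$. Give $R$ the filtration whose $j$th $\sigma$-algebra is generated by the sets of depth at most $i+j\ell$. The sets of depth exactly $i+j\ell$ are atoms of this $\sigma$-algebra. The indicators $\chi_j=\mathbf 1_{D_{i+j\ell}}$ satisfy (1) with $\frac12$ in place of $\eta$, which is all that the proof of (5) requires. Integrating (5) at $j=0$ gives
$$
\sum_{\operatorname{depth}U\equiv i\ (\mathrm{mod}\ \ell)}\mu(U)\,\psi(\langle\sigma\rangle_U,\langle\omega\rangle_U)\lesssim\int_R\sigma_0^{1/p}\omega_0^{1/p'}\le\sigma(R)^{1/p}\omega(R)^{1/p'}.
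$$
Summing over $i$ and over the classes, and using (10), proves (9).

**Step 2: summation by parts.** For $R\in\mathscr D$, put
$$
F_R=\max\{\langle f\rangle_S^\sigma:S\in\mathcal S,\ S\supseteq R\},\qquad\nabla F_R=F_R-F_{R^{(\kappa+1)}},
$$
with $\max\varnothing=0$. Define $G_R$ and $\nabla G_R$ in the same way from $g$ and $\omega$. Let
$$
W(Q,P)=F_Q\nabla G_P+G_P\nabla F_Q.
$$
For $(Q,P)\in\Gamma$, the product rule gives $F_QG_P\le F_HG_H+W(Q,P)$ and
$$
F_HG_H=\sum_{R\in\mathcal S,\ R\supseteq H}\big(F_RG_R-F_{R^{(1)}}G_{R^{(1)}}\big)\le\sum_{R\in\mathcal S,\ R\supseteq H}W(R,R).
$$
By (8) and (9),
$$
\sum_\Gamma F_QG_P\,u_{Q,P}\lesssim\sum_{\substack{Q,P\in\mathcal S\\ \operatorname{dist}(Q,P)\le\kappa}}W(Q,P)\,\sigma(Q)^{1/p}\omega(P)^{1/p'}. \tag{11}
$$

Let $F^*=\max_{S\in\mathcal S}\langle f\rangle^\sigma_S\mathbf 1_S$. Doob's inequality gives $\|F^*\|_{L^p_\sigma}\le p'$. Telescoping along the cubes containing a point gives $\sum_{Q\in\mathcal S}\nabla F_Q\mathbf 1_Q\le(\kappa+1)F^*$. Hence
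$$
\sum_{Q\in\mathcal S}(\nabla F_Q)^p\sigma(Q)\lesssim1. \tag{12}
$$
Next, summing over $Q\in\mathcal S$,
$$
\sum_{Q\subseteq R}\sigma(Q)\le\eta^{-1}\sum_{Q\subseteq R}\langle\sigma\rangle_Q\,\mu(E_Q)\le\eta^{-1}[\sigma]_{A_\infty}\sigma(R).
$$
Therefore, as in (4),
$$
\sum_{Q\in\mathcal S}F_Q^p\sigma(Q)=\sum_{R\in\mathcal S}\big(F_R^p-F_{R^{(1)}}^p\big)\sum_{Q\in\mathcal S,\,Q\subseteq R}\sigma(Q)\le\eta^{-1}[\sigma]_{A_\infty}\int(F^*)^p\sigma\lesssim[\sigma]_{A_\infty}. \tag{13}
$$
Estimates (12) and (13) also hold with $(G,\omega,p')$ in place of $(F,\sigma,p)$. Each cube occurs in $O_{d,\kappa}(1)$ pairs on the right of (11). Hölder's inequality, applied to each of the two terms of $W$, thus bounds (11) by a constant times $[\sigma]_{A_\infty}^{1/p}+[\omega]_{A_\infty}^{1/p'}$. ∎
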